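\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem{exam}{Example}[section]
\newtheorem{resprob}{Research Problem}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand\bQ{\mathbf{Q}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\bbC{\mathbb{C}}
\newcommand\bbE{\mathbb{E}}
\newcommand\bbQ{\mathbb{Q}}
\newcommand\bbR{\mathbb{R}}
\newcommand\Latb{\operatorname{Lat^{b}}}
\newcommand\rk{\operatorname{rk}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title{Perpendicular Dissections in Special Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
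A real, additive gain graph and $n$ reference points in $d$-space determine an arrangement of hyperplanes perpendicular to the lines joining the points. Zaslavsky found its intersection semilattice for generic points and asked what happens when affine dependencies or parallelisms are prescribed. We extend his theorem to every pattern of affine dependencies. If the points are generic among the realizations of a matroid $M$, the semilattice consists of the balanced flats of the gain graph that satisfy explicit rank inequalities in $M$. For perpendicular bisectors, the regions are then equinumerous with the permutations whose cycles satisfy those inequalities. For prescribed parallelisms we give a criterion in linear algebra and disprove the expectation that matroid data suffice: there is a planar pattern of parallelisms with two different generic numbers of regions. Finally, we find the irreducible components of the set of nongeneric reference points.
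\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Nine candidates occupy points of the plane, and a voter ranks them by their distances from her own position. If the candidates are placed generically, $583$ rankings are possible. How many are possible if they must form a Pappus configuration, but are otherwise generic?

The rankings correspond to the regions cut out by the perpendicular bisectors of pairs of candidates. Good and Tideman \cite{GT} proved that for $n$ generic points of $\bbE^d$ the number of regions is
\begin{equation}\label{EGT}
|s(n,n)|+|s(n,n-1)|+\cdots+|s(n,n-d)|,
\end{equation}
the number of permutations of $n$ objects with at least $n-d$ cycles. Zaslavsky \cite{PDS} allowed arbitrary perpendiculars, located by a gain graph $\Phi$. His main theorem \cite[Thm.\ 5.1]{PDS} identifies their intersection semilattice, for generic reference points, with the balanced flats of $\Phi$ of rank at most $d$.

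These theorems assume points with no avoidable affine dependence. In \cite[\S 13.2, Research Problems 8 and 9]{PDS} Zaslavsky asked for the structure and the face numbers when the points have (a) prescribed affine dependencies, (b) simple position with prescribed behavior at infinity, or (c) prescriptions of both kinds. He expected that (a) would lead to a complete lift matroid for a biased graph with a matroid on its vertices. He also expected that in all cases the affine matroid, together with matroid data at infinity, would determine the answer.

We solve (a) for every matroid, gain graph, and dimension (Theorem \ref{Tmain}). Let $M$ be the affine matroid of the points and $r_M$ its rank function. Call a partition of the points \emph{admissible} if every nonempty collection $B_1,\dots,B_k$ of its blocks satisfies
\begin{equation}\label{Eadm}
(|B_1|-1)+\cdots+(|B_k|-1)\le r_M(B_1\cup\cdots\cup B_k)-1 .
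\end{equation}
Then Zaslavsky's theorem holds with ``of rank at most $d$'' replaced by ``with admissible partition''. His theorem is the case of a uniform matroid. Formula \eqref{EGT} becomes the number of permutations with admissible cycle partition, which for the Pappus configuration is $565$. Nongeneric realizations have strictly fewer regions (Section \ref{enum}).

The proof in \cite{PDS} moves a few points at a time, which would destroy the prescribed dependencies. We move all the points at once by projective transformations, and differentiate a linear relation among the normals as the hyperplane at infinity moves.

Section \ref{infin} treats (b) and (c). The criterion of Lemma \ref{Lquad} describes the generic structure in all cases. For points in simple position it reduces to matroid data if $n\le 2d+1$, or if the prescription lets the hyperplane at infinity move at all. In general it does not reduce to such data, even for perpendicular bisectors in the plane (Theorem \ref{Tcounter}). Section \ref{gp} takes up the request to characterize genericity \cite[Research Problem 7]{PDS}. We show that the natural determinantal conditions are irreducible and that none can be omitted.

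The closest other work concerns the normals alone. Mason \cite{Mason} and Lov\'asz \cite{Lov} showed that a generic hyperplane cuts the lines of a configuration in its Dilworth truncation. Stanley \cite{Stan} and Padrol and Philippe \cite{PP} applied this to orderings by lines and by linear functionals. Our Lemma \ref{Ldil} is a form of the Mason--Lov\'asz theorem; what is new is the determination of the concurrences at finite points. For distance rankings, Kamiya, Takemura, and Terao \cite{KTT} studied the possible sets of rankings in codimension one. Carbonero et al.\ \cite{CCG} found the minimum number of rankings and counted them for some special planar configurations. The preprint \cite{Gain}, which we cite from memory, treats the complementary problem in which the points are fixed and the gains vary. We know of no earlier solution of the problems above.

\section{Perpendiculars and gain graphs}\label{gg}

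We follow the terminology of \cite{PDS}. Identify $\bbE^d$ with $\bbR^d$, where $d\geq1$. A \emph{configuration} is an $n$-tuple $\bQ=(Q_1,\dots,Q_n)$ of distinct points. It has \emph{simple position} if any $d+1$ or fewer of its points are affinely independent.

A \emph{gain graph} $\Phi$ is a finite loopless graph on $V=\{1,\dots,n\}$, with edge set $E$ and multiple edges allowed, in which each oriented edge $e$ has a real \emph{gain} $\phi(e)$. Reversing an edge negates its gain. We fix orientations, and in formulas about $e$ its tail is $i$ and its head is $j$. An edge set is \emph{balanced} if the gains sum to $0$ around each of its circles. The arrangement $\cH(\Phi;\bQ)$ consists of the hyperplanes
$$
h(e)=\{P: |P-Q_i|^2-|P-Q_j|^2=\phi(e)\},\qquad e\in E.
$$
Their nonempty intersections, ordered by reverse inclusion, form the semilattice $\cL(\cH(\Phi;\bQ))$. An edge set is \emph{concurrent} if its hyperplanes have a common point. Put
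$$
u_e=Q_j-Q_i,\qquad m_e=\tfrac12(Q_i+Q_j),\qquad c_e=|Q_j|^2-|Q_i|^2+\phi(e).
$$
Then $h(e)$ has equation $2u_e\cdot P=c_e$.

Let $E_0=E\cup\{e_0\}$, where $e_0$ stands for the hyperplane at infinity. For $S\subseteq E_0$ let $\pi(S)$ be the partition of $V$ into the components of $S\setminus e_0$, and write $\rk\pi=n-|\pi|$. The \emph{complete lift matroid} $L_0(\Phi)$ has rank function $r_0(S)=\rk\pi(S)$ if $S$ is a balanced subset of $E$, and $r_0(S)=\rk\pi(S)+1$ otherwise. Its balanced flats form the semilattice $\Latb\Phi$. It is represented in $\bbR^n\times\bbR$ by the vectors $z_e=(b_j-b_i,\phi(e))$ and $z_{e_0}=(0,1)$, where the $b_i$ are the standard basis.

The linear map $(b_i,0)\mapsto(2Q_i,|Q_i|^2)$, $(0,1)\mapsto(0,1)$ carries these vectors to
$$
\hat u_e=(2u_e,c_e),\qquad \hat u_{e_0}=(0,1).
$$
Let $r_\bQ(S)$ be the rank of $\{\hat u_e:e\in S\}$. This is the rank function of the projectivized arrangement. Let $\rho_\bQ(S)=r_\bQ(S\cup e_0)-1$, the rank of $\{u_e:e\in S\setminus e_0\}$. A set $S\subseteq E$ is concurrent if and only if $r_\bQ(S)=\rho_\bQ(S)$, and this number is then the codimension of the intersection. For every configuration,
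\begin{equation}\label{Ebound}
r_\bQ(S)\le\min\{r_0(S),\ \rho_\bQ(S)+1\}.
\end{equation}
We call $\bQ$ \emph{free} if equality holds for all $S\subseteq E_0$.

The \emph{ideal matroid} of $\bQ$ is the linear matroid of all $\binom n2$ vectors $Q_j-Q_i$. It records the behavior at infinity, and it determines both $\rho_\bQ$ and the affine matroid.

\begin{defn}
Let $\cX$ be a set of configurations. A member $\bQ$ is \emph{generic in $\cX$} if $r_{\bQ'}=r_\bQ$ for all $\bQ'\in\cX$ sufficiently near $\bQ$.
\end{defn}

This is the notion of \cite[\S1]{PDS}, taken relative to $\cX$. The generic members form an open subset of $\cX$. It is also dense: ranks cannot drop under a small perturbation, so in any nonempty open subset of $\cX$ a configuration maximizing $\sum_S r_\bQ(S)$ is generic.

We call $\cX$ \emph{linearly stable} if, with each member, it contains the images of that member under all linear maps sufficiently near the identity. \emph{Projectively stable} is defined likewise. The set of configurations with a given ideal matroid is linearly stable. The set $\cR(M)$ of configurations in $\bbE^d$ with a given affine matroid $M$ is projectively stable, and so is a single projective equivalence class.

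\section{A matroid on the vertices}\label{matroids}

Let $M$ be a simple matroid on $V$. Its first Dilworth truncation \cite{Dil,Bryl} is a matroid on pairs of vertices, so it gives a matroid on $E$. The rank $\rho_M(S)$ is the minimum of $\sum_k(r_M(V(S_k))-1)$ over all partitions of $S$ into nonempty parts $S_k$, where $V(S_k)$ is the set of endpoints. By submodularity, merging two parts with a common vertex does not increase the sum. Hence
\begin{equation}\label{Edil}
\rho_M(S)=\min_{\sigma\ge\pi(S)}\ \sum_{X\in\sigma}\big(r_M(X)-1\big),
\end{equation}
where $\sigma$ ranges over the partitions of $V$ refined by $\pi(S)$. We use this formula for all $S\subseteq E_0$, so that $e_0$ is a loop.

Comparison with \eqref{Eadm} shows that $\rho_M(S)\le\rk\pi(S)$, with equality exactly when $\pi(S)$ is admissible. Thus the independent sets are the forests with admissible partition, which we call \emph{admissible forests}. Also
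\begin{equation}\label{Eweak}
\rho_\bQ\le\rho_M\qquad\text{for all }\bQ\in\cR(M),
\end{equation}
since the vectors $u_e$ of edges within $X$ span at most $r_M(X)-1$ dimensions.

\begin{defn}
The \emph{complete lift matroid of $\Phi$ over $M$}, written $L_0(\Phi,M)$, has ground set $E_0$ and rank function
$$
r_{\Phi,M}(S)=\min\{r_0(S),\ \rho_M(S)+1\}.
$$
We write $\Latb(\Phi,M)$ for the set of $S\in\Latb\Phi$ such that $\pi(S)$ is admissible.
\end{defn}

To see that this is a matroid, note that $r_0(S\cup e)=r_0(S)$ implies $\pi(S\cup e)=\pi(S)$, and hence $\rho_M(S\cup e)=\rho_M(S)$. So $\rho_M$ defines a quotient of $L_0(\Phi)$. Whenever a matroid $N$ is a quotient of a matroid $L$, the function $\min(r_L,r_N+1)$ is the rank function of a matroid, the Higgs lift of $N$ toward $L$ \cite{Higgs,Bryl}. The definition does not require $M$ to be realizable, and it applies unchanged to biased graphs.

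If $M$ is uniform of rank $d+1$, then $\pi$ is admissible if and only if $\rk\pi\le d$, and $L_0(\Phi,M)$ is the truncation of $L_0(\Phi)$ to rank $d+1$.

\section{Pythagorean perpendiculars in special position}\label{pyth}

We can now state the main theorem.

\begin{thm}\label{Tmain}
Let $\Phi$ be a gain graph and $M$ a simple matroid on $V$. Let $\cX$ be $\cR(M)$ or any projectively stable subset of it. For $\bQ\in\cX$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\bQ$ is generic in $\cX$.
\item[(ii)] The projectivized arrangement has matroid $L_0(\Phi,M)$; that is, $r_\bQ=r_{\Phi,M}$.
\item[(iii)] A set $S\subseteq E$ is concurrent if and only if it is balanced and $\pi(S)$ is admissible, and then its intersection has dimension $d-\rk\pi(S)$.
\end{enumerate}
These properties hold on a dense open subset of $\cX$. When they hold, $s\mapsto\{e:h(e)\supseteq s\}$ is an isomorphism of $\cL(\cH(\Phi;\bQ))$ with $\Latb(\Phi,M)$, and the latter is an order ideal of $\Latb\Phi$.
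\end{thm}

In particular, all components of $\cR(M)$ give the same answer. Further projective conditions, such as lying on a quadric, have no effect on it.

We need five lemmas. A \emph{forest circuit} of $\bQ$ is a forest $C\subseteq E$ whose vectors $u_e$ are minimally linearly dependent.

\begin{lem}\label{Lfree}
If \eqref{Ebound} is strict for $S$, then $S$ contains a concurrent forest circuit. A configuration is free if and only if it has no concurrent forest circuit.
\end{lem}

\begin{proof}
If \eqref{Ebound} is strict, then $r_\bQ(S)=\rho_\bQ(S)$. So $e_0\notin S$ and the hyperplanes of $S$ have a common point $P$. The gains $\phi(e)=|P-Q_i|^2-|P-Q_j|^2$ cancel around circles, so $S$ is balanced and $\rk\pi(S)=r_0(S)>\rho_\bQ(S)$. A maximal forest of $S$ therefore has dependent vectors $u_e$, and it contains the required circuit.

Conversely, a concurrent forest circuit $C$ has $r_\bQ(C)=|C|-1$, while $r_0(C)=\rho_\bQ(C)+1=|C|$.
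\end{proof}

A \emph{relation} on $S\subseteq E$ is a vector $\lambda\in\bbR^S$ with $\sum\lambda_eu_e=0$. Let $\nu_k$ be the sum of $\lambda_e$ over edges entering $k$, minus the sum over edges leaving $k$. Then $\sum\nu_k=0$ and $\sum\nu_kQ_k=0$. Define the symmetric matrix
\begin{equation}\label{Etheta}
\Theta=\sum_k\nu_kQ_kQ_k^\top=\sum_e\lambda_e\big(u_em_e^\top+m_eu_e^\top\big).
\end{equation}
A forest circuit has one nonzero relation up to scale. None of its coefficients vanishes, so $\nu_k\ne0$ at every leaf.

The equations $2u_e\cdot P=c_e$ for $e\in S$ are solvable exactly when $\sum\lambda_ec_e=0$ for all relations. So $S$ is concurrent if and only if
\begin{equation}\label{Econc}
\tr\Theta+\sum_e\lambda_e\phi(e)=0\qquad\text{for every relation $\lambda$ on $S$.}
\end{equation}

\begin{lem}\label{Lquad}
Let $\bQ$ be generic in a linearly stable set. Then $S\subseteq E$ is concurrent if and only if every relation on $S$ has $\Theta=0$ and $\sum\lambda_e\phi(e)=0$.
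\end{lem}

\begin{proof}
Sufficiency follows from \eqref{Econc}. If $S$ is concurrent for $\bQ$, it is concurrent for $G\bQ$ whenever the matrix $G$ is near $I$. The relations are unchanged, so
$$
\tr(G^\top G\,\Theta)+\sum_e\lambda_e\phi(e)=0.
$$
The matrices $G^\top G$ fill a neighborhood of $I$ among symmetric matrices. Hence $\Theta=0$, and the remaining sum vanishes too.
\end{proof}

Next we move the hyperplane at infinity. For a small vector $a$, let $\bQ^a$ be the projective image of $\bQ$ with points
$$
Q_k^a=\frac{Q_k}{1+a\cdot Q_k}.
$$

\begin{lem}\label{Lmove}
Suppose $C$ is a forest circuit of $\bQ^{ta}$ for all $t$ near $0$. Let $\lambda(t)$ be its relation, normalized to equal $1$ on a fixed edge, and let $u_e(t)$ and $\Theta(t)$ be the corresponding vectors and matrix. Then
\begin{equation}\label{Emove}
\sum_{e\in C}\lambda_e'(t)\,u_e(t)=\Theta(t)\,a .
\end{equation}
\end{lem}

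\begin{proof}
By Cramer's rule $\lambda(t)$ is differentiable. The point $Q_k(t)=Q_k^{ta}$ has derivative $-Q_k(t)Q_k(t)^\top a$. Now differentiate $\sum_k\nu_k(t)Q_k(t)=0$.
\end{proof}

The first consequence is the theorem of Mason and Lov\'asz, in the form we need.

\begin{lem}\label{Ldil}
If $\bQ$ is generic in a projectively stable subset of $\cR(M)$, then $\rho_\bQ=\rho_M$.
\end{lem}

\begin{proof}
Let $C$ be a forest circuit and $W$ the span of its vectors $u_e$, so that $\dim W=|C|-1$. By genericity, Lemma \ref{Lmove} applies for every $a$, and it shows that $\Theta a\in W$. Since $\Theta$ is symmetric, every $v\perp W$ satisfies
$$
0=\Theta v=\sum_{e\in C}\lambda_e(m_e\cdot v)\,u_e .
$$
The relation on $C$ is unique up to scale, so $m_e\cdot v$ is the same for all $e\in C$. It follows that all endpoints of $C$ lie in one translate of $W$. Thus $r_M(V(C))-1<|C|$, and $C$ is not admissible.

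An admissible forest therefore contains no forest circuit, so its vectors $u_e$ are independent. This gives $\rho_\bQ\ge\rho_M$, and \eqref{Eweak} gives equality.
\end{proof}

The second consequence rules out extra concurrences.

\begin{lem}\label{Lpencil}
Let $\bQ$ be generic in a linearly stable set $\cX$. Suppose there is a vector $a$ such that $\bQ^{ta}\in\cX$ for all $t$ near $0$, and such that each level set $\{Q_k:a\cdot Q_k=c\}$ is affinely independent. Then $\bQ$ is free.
\end{lem}

\begin{proof}
Suppose $C$ is a concurrent forest circuit. For small $t$, the configuration $\bQ^{ta}$ is generic in $\cX$ and $C$ is a concurrent forest circuit of it. By Lemma \ref{Lquad}, $\Theta(t)=0$. By \eqref{Emove}, $\lambda'(t)$ is a relation on $C$. It vanishes on the normalizing edge, so it is zero. Hence $\nu$ is constant and
$$
\sum_k\frac{\nu_kQ_k}{1+t\,a\cdot Q_k}=0\qquad\text{for all small }t .
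$$
The functions $1/(1+tc)$ for distinct $c$ are linearly independent. So $\sum\nu_kQ_k=0$ on each level set separately. Taking the inner product with $a$ gives $\sum\nu_k=0$ on each level set with $c\ne0$. The same holds for $c=0$, because the sum of all $\nu_k$ is zero. Affine independence now forces $\nu=0$. But $\nu_k\neq0$ at a leaf of $C$. This contradiction and Lemma \ref{Lfree} show that $\bQ$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Assume (i). Choose $a$ so that the numbers $a\cdot Q_k$ are distinct. Then $\bQ$ is free by Lemma \ref{Lpencil}, and $\rho_\bQ=\rho_M$ by Lemma \ref{Ldil}. This gives (ii). Conversely, $r_{\bQ'}\le r_{\Phi,M}$ throughout $\cR(M)$ by \eqref{Ebound} and \eqref{Eweak}. Since ranks cannot drop under a small perturbation, (ii) implies (i).

Assume (ii). Applying it to $S\cup e_0$ gives $\rho_\bQ=\rho_M$. So $S\subseteq E$ is concurrent if and only if $r_0(S)=\rho_M(S)$. As $\rho_M(S)\le\rk\pi(S)\le r_0(S)$, this says that $S$ is balanced and $\pi(S)$ is admissible, and the codimension is then $\rk\pi(S)$. This is (iii).

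Assume (iii). The vectors $u_e$ of $S$ are independent exactly when $S$ is concurrent with codimension $|S|$, that is, when $S$ is an admissible forest. So $\rho_\bQ=\rho_M$ and no forest circuit is concurrent. By Lemma \ref{Lfree}, (ii) holds.

Density and openness were shown in Section \ref{gg}. Finally, assume (ii) and let $S$ be concurrent. Then $h(e)$ contains the intersection of $S$ if and only if $r_\bQ(S\cup e)=r_\bQ(S)$. Because $\rho_M(S\cup e)+1>r_\bQ(S)$, this is equivalent to $r_0(S\cup e)=r_0(S)$. So the sets $\{e:h(e)\supseteq s\}$ are exactly the concurrent members of $\Latb\Phi$. They form an order ideal because subsets of concurrent sets are concurrent.
\end{proof}

\section{Face enumeration}\label{enum}

Let $f_k$ denote the number of $k$-dimensional faces, and let $\mu$ be the M\"obius function of $\Latb\Phi$.

\begin{thm}\label{Tenum}
If $\bQ$ is generic in $\cR(M)$, then
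$$
f_k(\cH(\Phi;\bQ))=\sum_{\substack{S\le T\text{ in }\Latb(\Phi,M)\\ \rk\pi(S)=d-k}}|\mu(S,T)| .
$$
Every other member of $\cR(M)$ gives strictly fewer regions.
\end{thm}

The second assertion uses a standard property of weak maps (compare \cite{Lucas}).

\begin{lem}\label{Lweak}
If $r_{\bQ'}\le r_\bQ$ and $r_{\bQ'}\ne r_\bQ$, then $\cH(\Phi;\bQ')$ has fewer regions than $\cH(\Phi;\bQ)$.
\end{lem}

\begin{proof}
Let $L'$ and $L$ be the two matroids on $E_0$; they have no loops. Order $E_0$ linearly. A broken circuit is a circuit with its least element removed. For any order, the number of sets containing no broken circuit is twice the number of regions of the affine arrangement \cite{Rota,FUTA}.

Every circuit of $L$ contains a circuit of $L'$, so every broken circuit of $L$ contains a broken circuit of $L'$. This gives the weak inequality. Now take a circuit $C$ of $L'$ that is independent in $L$, and put its elements first in the order. Then $C$ contains a broken circuit of $L'$ but none of $L$.
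\end{proof}

\begin{proof}[Proof of Theorem \ref{Tenum}]
In any Euclidean arrangement, $f_k$ is the sum of $|\mu(s,t)|$ over flats $s\le t$ with $\dim s=k$ \cite{FUTA}. An order ideal inherits its M\"obius function, so the formula follows from Theorem \ref{Tmain}. A nongeneric $\bQ'$ has $r_{\bQ'}\le r_{\Phi,M}$ without equality, so Lemma \ref{Lweak} applies.
\end{proof}

\begin{cor}\label{Cperm}
Let $n$ points have affine matroid $M$. The number of regions formed by their perpendicular bisectors is at most the number of permutations of $V$ whose partition into cycles is admissible. Equality holds if and only if the points are generic in $\cR(M)$.
\end{cor}

\begin{proof}
Here $\Phi$ is $K_n$ with zero gains and $\Latb\Phi$ is the partition lattice. The number $|\mu(\hat0,\pi)|=\prod_{B\in\pi}(|B|-1)!$ counts the permutations with cycle partition $\pi$.
\end{proof}

\begin{exam}
In the plane, let $l_k$ be the number of collinear $k$-element subsets. The generic number of distance rankings is
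$$
1+\binom n2+2\left[\binom n3-l_3\right]+3\left[\binom n4-l_4\right].
$$
The Pappus configuration has $n=9$, $l_3=9$, and $l_4=0$, giving $565$.
\end{exam}

\begin{exam}
Eight generic points of $\bbE^3$ give $2311$ rankings. For the vertices of a cube, the only inadmissible partitions of rank at most $3$ are those whose nontrivial block is one of the twelve coplanar quadruples. So a generic projective image of the cube gives $2311-12\cdot3!=2239$.
\end{exam}

\section{Special position at infinity}\label{infin}

Now let $\cX$ be the set of configurations with a given ideal matroid, or any other linearly stable set. Lemma \ref{Lquad} describes the concurrences of a generic member in terms of its coordinates. If the member is free, the equality \eqref{Ebound} describes them in terms of $\Phi$ and the ideal matroid alone. Lemma \ref{Lpencil} gives one sufficient condition for this, with no assumption of simple position.

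\subsection{When the ideal matroid suffices}

\begin{thm}\label{Tsimple}
Let $\bQ$ have simple position and be generic in a linearly stable set $\cX$. Then equality holds in \eqref{Ebound} whenever $\rho_\bQ(S)<d$. Moreover, $\bQ$ is free if either
\begin{enumerate}
\item[(a)] $\Phi$ has no matching of $d+1$ edges, as when $n\le2d+1$; or
\item[(b)] there are arbitrarily small vectors $a\ne0$ with $\bQ^a\in\cX$.
\end{enumerate}
\end{thm}

The proof rests on a classical argument of Castelnuovo. Say that $\nu\in\bbR^n$ \emph{annihilates quadrics} if $\sum\nu_kf(Q_k)=0$ for all polynomials $f$ of degree at most $2$.

\begin{lem}\label{Lcast}
In simple position, a nonzero vector that annihilates quadrics has at least $2d+2$ nonzero entries. A forest circuit with $\Theta=0$ is a matching of $d+1$ edges.
\end{lem}

\begin{proof}
Suppose the support has at most $2d+1$ points, and let $Q_k$ be one of them. Divide the others into two sets of at most $d$ points. For each set there is an affine function that vanishes on it but not at $Q_k$. Taking $f$ to be their product gives $\nu_k=0$, a contradiction.

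If a forest circuit has $\Theta=0$, its vector $\nu$ is nonzero and annihilates quadrics. So the circuit has at least $2d+2$ endpoints, while it has at most $d+1$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsimple}]
By Lemmas \ref{Lquad} and \ref{Lcast}, a concurrent forest circuit $C$ is a matching of $d+1$ edges, so its vectors $u_e$ span $\bbR^d$. With Lemma \ref{Lfree}, this proves the first assertion and (a).

Suppose that (b) holds and such a $C$ exists. Choose $a\neq0$ so small that $\bQ^a$ is generic in $\cX$, has the same rank function as $\bQ$, and has all $1+a\cdot Q_k>0$. Let $\nu$ and $\nu^a$ come from the relations on $C$ in the two configurations. Each annihilates quadrics on its own configuration.

If $f$ has degree at most $2$, then so does $g(Y)=(1-a\cdot Y)^2f\big(Y/(1-a\cdot Y)\big)$, and $g(Q_k^a)=f(Q_k)/(1+a\cdot Q_k)^2$. Hence the vector with entries $\nu^a_k/(1+a\cdot Q_k)^2$ annihilates quadrics on $\bQ$. It is proportional to $\nu$, since otherwise some combination of the two would contradict Lemma \ref{Lcast}.

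On each edge of the matching, $\nu_i=-\nu_j$ and $\nu^a_i=-\nu^a_j$. So $(1+a\cdot Q_i)^2=(1+a\cdot Q_j)^2$, which gives $a\cdot u_e=0$. This holds for all $e\in C$, so $a=0$, a contradiction.
\end{proof}

\subsection{When it does not}

\begin{thm}\label{Tcounter}
There is an ideal matroid of $48$ points in the plane, no three collinear, with the following property. The set $\cX$ of all planar configurations with that ideal matroid has two nonempty open subsets on which the number of regions formed by the perpendicular bisectors is constant, with different values.
\end{thm}

All members of $\cX$ have the same parallel pairs of reference lines. So even the matroid of the reference points together with the ideal points of their lines is the same throughout $\cX$. Thus the expectation in \cite[\S13.2]{PDS} fails already in case (b).

The construction uses the concurrence of the altitudes of a triangle.

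\begin{lem}\label{Lortho}
Let $e,f,g$ be three edges in the plane with pairwise nonparallel vectors. If their relation has $\Theta=0$, then $m_f-m_g\in\bbR u_e$, and likewise with the edges permuted.
\end{lem}

\begin{proof}
For a nonzero $v\perp u_e$, Equation \eqref{Etheta} gives
$$
v^\top\Theta v=2\lambda_f\,(v\cdot u_f)\ v\cdot(m_f-m_g),
$$
and $\lambda_f(v\cdot u_f)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcounter}]
Choose real numbers $\alpha,\beta,\gamma$ and vectors $w,\tau_0,\dots,\tau_{14}\in\bbR^2$ so that the numbers and all the coordinates are algebraically independent over $\bbQ$. Let $\epsilon=\pm1$ and put
$$
x=(2,0),\quad y=(0,2),\quad p=\gamma x,\quad q=\epsilon\gamma y,\quad p'=2\gamma y,\quad q'=2\epsilon\gamma x .
$$
We form fifteen \emph{pieces}. The first is the hexagon with vertices
$$
A_\pm=(1,\pm\alpha),\qquad B_\pm=(\pm\beta,1),\qquad C_\pm=\pm(\gamma,\epsilon\gamma).
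$$
The others are triangles. Writing $[v,v']$ for $\{0,v,v+v'\}$, they are
\begin{gather*}
[A_+-C_+,\,A_--C_-],\qquad [B_+-C_+,\,B_--C_-],\\
[w,x],\quad[w+x,x],\quad[w,2x],\quad[w,y],\quad[w+y,y],\quad[w,2y],\\
[x,2y],\quad[2x,y],\quad[p,q],\quad[p,p'],\quad[q,q'],\quad[p',q'].
\end{gather*}
The first two triangles have third sides $x$ and $y$, and $p+q=C_+-C_-$. Translate the pieces by $\tau_0,\dots,\tau_{14}$ respectively. This gives a configuration of $48$ points, called $\bQ_+$ or $\bQ_-$ according to the sign of $\epsilon$.

\smallskip
\emph{Step 1. The two configurations have simple position and the same ideal matroid.}
Call a difference of two points of one piece an \emph{inner vector}. Up to sign, the inner vectors with rational slope are these:
$$
\begin{array}{c|l}
\text{slope}&\text{vectors}\\ \hline
0& x,\ \ 2x,\ \ \beta x,\ \ p,\ \ q'\\
\infty& y,\ \ 2y,\ \ \alpha y,\ \ q,\ \ p'\\
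2& x+2y,\ \ p+p'=\gamma(x+2y)\\
1/2& 2x+y,\ \ q+q'=\epsilon\gamma(2x+y)\\
\epsilon& p+q,\ \ p'+q'=2\epsilon(p+q).
\end{array}
$$
The vectors in each row have different lengths. The remaining inner vectors are $w$, $w+x$, $w+2x$, $w+y$, $w+2y$, and the twelve differences of hexagon vertices with different letters. Their slopes are distinct nonconstant rational functions of the parameters. So the parallelisms and the equalities among inner vectors do not depend on $\epsilon$, and no piece contains two parallel segments.

By algebraic independence of the $\tau_k$, a segment joining two pieces is parallel to another segment only if the latter joins the same two pieces and has the same vector. That amounts to an equality of inner vectors. Hence $\bQ_+$ and $\bQ_-$ have the same parallelisms, and so the same ideal matroid. Parallel segments never share an endpoint, so no three points are collinear. Let $\cX$ be the set of all planar configurations with this ideal matroid.

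\smallskip
\emph{Step 2. No member of $\cX$ near $\bQ_-$ is free.}
Two equal inner vectors of $\bQ_\pm$ lie in different pieces and are opposite sides of a parallelogram. The four points form a parallelogram in every $\bQ\in\cX$, so the equality persists. We may therefore use $x,y,p,q,p',q'$ for the corresponding inner vectors of $\bQ$.

Let $m_A,m_B,m_C$ be the midpoints of $A_+A_-$, $B_+B_-$, $C_+C_-$ in $\bQ$. The first row of triangles gives
$$
x=2(m_A-m_C),\qquad y=2(m_B-m_C).
$$
The second row shows that the sides originally equal to $2x$ and $2y$ still are. By the prescribed parallelisms, $x$ and $y$ are independent and $p=sx$, $q=ty$ with $s,t\ne0$. From $p'\parallel y$ and $p+p'\parallel x+2y$ we get $p'=2sy$. Similarly $q'=2tx$. Now $p'+q'\parallel p+q$ gives $s^2=t^2$.

The function $t/s$ is continuous on $\cX$, so it equals $-1$ on a neighborhood of $\bQ_-$. There
$$
A_+A_-\parallel m_Bm_C,\qquad B_+B_-\parallel m_Am_C,\qquad C_+C_-\parallel m_Am_B .
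$$
The three perpendicular bisectors are the altitudes of the triangle $m_Am_Bm_C$. So the three segments form a concurrent forest circuit.

\smallskip
\emph{Step 3. Every forest circuit of $\bQ_+$ has $\Theta\ne0$.}
Suppose one has $\Theta=0$. By Lemma \ref{Lcast} it is a matching $\{e,f,g\}$. By Lemma \ref{Lortho},
\begin{equation}\label{Epar}
\det(m_f-m_g,\ u_e)=0,
\end{equation}
and likewise with the edges permuted. These are polynomial identities in the parameters, so they persist when a piece is translated arbitrarily.

Suppose some piece contains some, but not all, of the six endpoints. Let $n_e$ be the number of endpoints of $e$ in it. Translating the piece by $\tau$ changes $m_f-m_g$ by $\frac12(n_f-n_g)\tau$. It changes $u_e$ by $\pm\tau$ if $n_e=1$, and not at all otherwise. So $n_e\ne1$ implies $n_f=n_g$. If two of the three numbers differed from $1$, then all would be $0$ or all would be $2$. We may therefore assume $n_e=n_f=1$.

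If $n_g\ne1$, write $e=X_1Y_1$, $f=X_2Y_2$, $g=X_3X_4$, where the piece contains exactly the $X$'s or exactly the $Y$'s. Translate the $Y$'s relative to the $X$'s. The vectors $2(m_f-m_g)$ and $Y_1-X_1$ change by the same arbitrary vector and remain dependent, so they are equal. The same holds with $e$ and $f$ exchanged. Thus
$$
X_2+Y_2-X_3-X_4=Y_1-X_1,\qquad X_1+Y_1-X_3-X_4=Y_2-X_2 .
$$
Subtraction gives $Y_1=Y_2$, which is impossible.

So $n_e=n_f=n_g=1$, and \eqref{Epar} forces the three midpoints to coincide. This reasoning applies to every piece that contains an endpoint. Hence two pieces contain triangles that are reflections of each other in a point, and so have the same side vectors up to sign. But the fourteen listed triangles have different sets of side vectors, and each has a side vector that does not occur in the hexagon.

The six endpoints must therefore be the vertices of the hexagon. Since $\nu$ annihilates quadrics, the $6\times6$ matrix evaluating quadratic polynomials at these points is singular. So a nonzero polynomial
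$$
k_1\xi^2+k_2\xi\zeta+k_3\zeta^2+k_4\xi+k_5\zeta+k_6
$$
in the coordinates $(\xi,\zeta)$ vanishes at $A_\pm,B_\pm,C_\pm$, with $\epsilon=1$. Subtracting its values within each pair gives $k_2+k_5=k_2+k_4=k_4+k_5=0$, so $k_2=k_4=k_5=0$. Then $(k_1,k_3,k_6)$ is orthogonal to
$$
(1,\alpha^2,1),\qquad(\beta^2,1,1),\qquad(\gamma^2,\gamma^2,1).
$$
The determinant of these vectors is an integer polynomial in $\alpha,\beta,\gamma$ with constant term $1$, so it is nonzero. All the coefficients vanish, a contradiction.

\smallskip
\emph{Conclusion.}
By Step 3 there is an invertible matrix $G$ with $\tr(G^\top G\,\Theta)\ne0$ for every forest circuit of $\bQ_+$. The gains are zero, so $G\bQ_+$ is free by \eqref{Econc} and Lemma \ref{Lfree}. It belongs to $\cX$. The right side of \eqref{Ebound} is the same throughout $\cX$, so $G\bQ_+$ is generic in $\cX$. By Step 2 and density, $\cX$ also has a generic member that is not free. That member gives fewer regions, by Lemma \ref{Lweak}. Small neighborhoods of these two members are the required open sets.
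\end{proof}

\section{The conditions for general position}\label{gp}

We return to unconstrained reference points. General position with respect to $\Phi$ is equivalent to $r_\bQ=\min(r_0,d+1)$ \cite[\S6.1]{PDS}. Assume $\rk\pi(E)\ge d$, so that $L_0(\Phi)$ has rank at least $d+1$.

For a flat $T$ of rank $d+1$ in $L_0(\Phi)$, let $\Delta_T(\bQ)$ be the determinant of the vectors $\hat u_e$ for $e$ in a basis of $T$. These vectors are linear images of the $z_e$, so a change of basis multiplies the polynomial $\Delta_T$ by a nonzero constant. A configuration has general position if and only if no $\Delta_T$ vanishes. That much is essentially \cite[Prop.\ 6.2]{PDS}. We show that these conditions can be neither factored nor reduced in number.

\begin{thm}\label{Tirr}
Let $d\ge2$ and $\rk\pi(E)\ge d$. The polynomials $\Delta_T$ are irreducible over $\bbC$ and pairwise nonproportional. For each $T$ there is a real configuration at which $\Delta_T$ is the only one that vanishes. Thus the irreducible components of the locus where general position fails correspond bijectively to the flats of rank $d+1$ in $L_0(\Phi)$.
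\end{thm}

\begin{proof}
The coordinates of the vectors $u_e$ along any forest are independent linear functions of $\bQ$.

Suppose $e_0\in T$, and let $F$ be a maximal forest of $T\setminus e_0$. Up to a constant, $\Delta_T=\det(u_e)_{e\in F}$. This is the determinant of a $d\times d$ matrix of indeterminates. So it is irreducible and has a real zero with nonzero gradient. It vanishes identically on $Q_k=Q_l$ if and only if $k$ and $l$ lie in one block of $\pi(T)$. Hence it determines $\pi(T)$, and so determines $T$ among the flats that contain $e_0$.

Now suppose $e_0\notin T$, so that $T$ is balanced. A basis of $T$ is a forest $F$ with $d+1$ edges. There are numbers $\eta_k$ with $\phi(e)=\eta_i-\eta_j$ for $e\in T$, unique up to one constant for each block. Choose the constants so that all $\eta_k>0$ and $\phi(e)\ne\eta_i-\eta_j$ for $e\notin T$. (For an edge within a block this is automatic, since $T$ is a flat.) If $|Q_k|^2=\eta_k$ for all $k$, then $T$ is exactly the set of edges whose hyperplanes contain the origin.

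Any one forest of $K_n$ with at most $d$ edges has independent difference vectors for some choice of points on these spheres. Indeed, we can grow each tree by leaves, and each new point need only avoid a proper affine subspace. The product of the spheres is a connected analytic manifold, so one choice $\bQ$ works for all such forests. This $\bQ$ has simple position, and $F$ is a forest circuit. Its vector $\nu$ is an affine dependence, so the support of $\nu$ has at least $d+2$ points and is not collinear.

At $\bQ$ the matrix with rows $\hat u_e$, $e\in F$, has rank $d$. Its left kernel is spanned by $\lambda$. Its right kernel is spanned by $(P,-1)$, where $P$ is the point of concurrence, here the origin. The cofactor formula gives
\begin{equation}\label{Egrad}
\nabla_{Q_k}\Delta_T=\kappa\,\nu_k\,(Q_k-P)\qquad\text{for all }k,
\end{equation}
with $\kappa\ne0$. So $\bQ$ is a real zero of $\Delta_T$ with nonzero gradient.

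Suppose $\Delta_{T'}$ is proportional to $\Delta_T$. Then $\Delta_{T'}(\bQ)=0$. By the choice of $\bQ$, the flat $T'$ is balanced and its hyperplanes meet in a point $P'$. Formula \eqref{Egrad} applies to $T'$ as well. It shows that $Q_k$ is a multiple of $Q_k-P'$ whenever $\nu_k\ne0$. If $P'\ne0$, all these points lie on the line $\bbR P'$, which is impossible. So $P'=0$. Then $T'\subseteq T$, and $T'=T$ because the ranks agree.

It remains to prove irreducibility. Let $Z\subseteq\bbC^{dn}$ be the zero set of $\Delta_T$. The locus where the $u_e$, $e\in F$, fail to span $\bbC^d$ has codimension $2$, so its complement is dense in $Z$. On that complement, $\Delta_T=0$ means that the equations $2u_e\cdot P=c_e$, $e\in F$, have a complex solution. Hence $Z$ is the closure of the image of $\bbC^d\times\prod_{B\in\pi(T)}Y_B$ under $Q_k=P+y_k$, where
$$
Y_B=\{(y_k)_{k\in B}\in(\bbC^d)^B:\ y_k\cdot y_k-\eta_k\text{ is the same for all }k\in B\}.
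$$
Here the dot product is bilinear.

Every component of $Y_B$ has dimension at least $(d-1)|B|+1$. The common value maps $Y_B$ to $\bbC$. The fibers are products of quadrics and have dimension $(d-1)|B|$. Since $d\ge2$, all but finitely many fibers are irreducible. Every component therefore dominates $\bbC$ and contains all but finitely many fibers, so there is only one component. Thus $Z$ is irreducible, and $\Delta_T$ is a constant times a power of an irreducible polynomial. The exponent is $1$ by \eqref{Egrad}.

Finally, in both cases $\Delta_T$ has a real zero with nonzero gradient. Its real zeros therefore include a manifold of dimension $dn-1$, and are Zariski dense in its complex zero set. So they are not covered by the zero sets of the other $\Delta_{T'}$ together with the subspaces $Q_k=Q_l$.
\end{proof}

\begin{exam}
For all perpendicular bisectors of $n>d\geq2$ points there are exactly $S(n,n-d)+S(n,n-d-1)$ components, where $S(n,k)$ is the Stirling number of the second kind. In the plane they are of five kinds. A general member of a component has three collinear points, two disjoint parallel segments, four concyclic points, the circumcenter of three points on the bisector of two others, or three disjoint segments with concurrent bisectors.
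\end{exam}

\section{Further research}\label{open}

Theorem \ref{Tcounter} concerns unoriented data and planar points. We have not settled the following two refinements.

\begin{resprob}
Does the oriented matroid of the vectors $Q_j-Q_i$ determine the generic number of regions formed by the perpendicular bisectors?
\end{resprob}

\begin{resprob}
Find the least number of planar points in simple position for which the conclusion of Theorem \ref{Tcounter} holds. By Theorems \ref{Tsimple} and \ref{Tcounter} it lies between $6$ and $48$. Are there such examples in simple position for every $d>2$?
\end{resprob}

\begin{thebibliography}{99}

\bibitem{Bryl} T.\ Brylawski, Constructions. In: N.\ White, ed., \emph{Theory of Matroids}, Cambridge Univ.\ Press, 1986, pp.\ 127--223.

\bibitem{CCG} A.\ Carbonero, B.\ A.\ Castellano, G.\ Gordon, C.\ Kulick, B.\ Ohlinger, and K.\ Schmitz, Permutations of point sets in $\bbR^d$. arXiv:2106.14140.

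\bibitem{Dil} R.\ P.\ Dilworth, Dependence relations in a semi-modular lattice. \emph{Duke Math.\ J.} 11 (1944), 575--587.

\bibitem{GT} I.\ J.\ Good and T.\ N.\ Tideman, Stirling numbers and a geometric structure from voting theory. \emph{J.\ Combin.\ Theory Ser.\ A} 23 (1977), 34--45.

\bibitem{Higgs} D.\ A.\ Higgs, Strong maps of geometries. \emph{J.\ Combin.\ Theory} 5 (1968), 185--191.

\bibitem{KTT} H.\ Kamiya, A.\ Takemura, and H.\ Terao, Ranking patterns of unfolding models of codimension one. arXiv:1003.0040.

\bibitem{Lov} L.\ Lov\'asz, Flats in matroids and geometric graphs. In: \emph{Combinatorial Surveys}, Academic Press, 1977, pp.\ 45--86.

\bibitem{Lucas} D.\ Lucas, Weak maps of combinatorial geometries. \emph{Trans.\ Amer.\ Math.\ Soc.} 206 (1975), 247--279.

\bibitem{Mason} J.\ H.\ Mason, Matroids as the study of geometrical configurations. In: M.\ Aigner, ed., \emph{Higher Combinatorics}, Reidel, 1977, pp.\ 133--176.

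\bibitem{PP} A.\ Padrol and E.\ Philippe, Sweeps, polytopes, oriented matroids, and allowable graphs of permutations. arXiv:2102.06134.

\bibitem{Gain} \emph{Pythagorean hyperplane arrangements: combinatorics of gain genericity}. Preprint; title cited from memory. No result of it is used here.

\bibitem{Rota} G.-C.\ Rota, On the foundations of combinatorial theory, I: Theory of M\"obius functions. \emph{Z.\ Wahrsch.\ Verw.\ Gebiete} 2 (1964), 340--368.

\bibitem{Stan} R.\ P.\ Stanley, Valid orderings of real hyperplane arrangements. arXiv:1306.1838.

\bibitem{FUTA} T.\ Zaslavsky, \emph{Facing Up to Arrangements: Face-Count Formulas for Partitions of Space by Hyperplanes}. Mem.\ Amer.\ Math.\ Soc., No.\ 154, 1975.

\bibitem{PDS} T.\ Zaslavsky, Perpendicular dissections of space. \emph{Discrete Comput.\ Geom.} 27 (2002), 303--351. arXiv:1001.4435.

\end{thebibliography}

\end{document}
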